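\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Amalg}{Amalg}
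\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\uPerm}{\underline{Perm}}

\title{Short proofs of the main theorems on arboreal tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman, Nekrasov, and Snowden classified the measures on the class of trees, and proved a semi-simplicity theorem for the associated tensor categories. We give short proofs of both results. The first comes down to counting the vertices and edges in a branch of a tree. The second comes from the identity $\tr(f^p)=\tr(f)^p$ in characteristic~$p$, which we verify by rotating $p$-fold amalgamations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arboreal tensor categories of Harman, Nekrasov, and Snowden \cite{HNS} rest on two theorems, one combinatorial and one algebraic. In this paper we reprove both, in full, by elementary arguments. We state the theorems and explain the ideas in \S \ref{ss:intro-meas} and \S \ref{ss:intro-ss}, and compare with earlier work in \S \ref{ss:earlier}.

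\subsection{Measures on trees} \label{ss:intro-meas}

Let $\fT$ be the class of finite trees, regarded as structures on their sets of leaves. A measure on $\fT$ attaches a scalar to each embedding of trees, in a way that is multiplicative in compositions and additive over amalgamations (Definition~\ref{defn:meas}). Measures valued in a commutative ring $k$ correspond to homomorphisms from a universal ring $\Theta(\fT)$ to $k$.

\begin{theorem}[{\cite[Theorem~1.1]{HNS}}] \label{mainthm}
The ring $\Theta(\fT)$ is isomorphic to $\bZ[u,v]/(uv)$.
\end{theorem}

Here is the idea. A new leaf can be placed at a vertex of a tree or on an edge, so a measure gives a weight to each vertex and each edge. We look at the total weight of a \emph{branch}, that is, a component of the complement of a vertex. Every branch at an internal vertex is pulled back from the tree with three leaves, so all such branches have the same weight $c$. If $s$ is the weight of the whole tree, then the branch at a leaf has weight $s-1$. Inclusion--exclusion now expresses every weight in terms of $s$ and $c$. Conversely, the resulting formulas are additive because a branch has as many vertices as edges. Multiplicativity is automatic unless two new leaves are placed on the same edge, and there it amounts to
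\begin{displaymath}
(c-1)(s-1-c)=0.
\end{displaymath}
The two factors are $u$ and $v$. This gives an answer to the question, raised in \cite[\S 1.4(a)]{HNS}, of why $\fT$ has any measures at all.

\subsection{Arboreal categories} \label{ss:intro-ss}

Taking $c=1/(t-1)$ and $s=t/(t-1)$ gives a measure $\mu_t$ on $\fT$. For an integer $n \ge 3$, the measure $\mu_n$ restricts to the class $\fT_n$ of trees with all valences at most $n$. The construction of Harman and Snowden \cite{HS}, followed by passage to the Karoubi envelope, turns $(\fT,\mu_t)$ and $(\fT_n,\mu_n)$ into rigid tensor categories $\cC_k(t)$ and $\cD_k(n)$.

\begin{theorem}[{\cite[Theorem~1.2 and \S 5.4]{HNS}}] \label{mainthm2}
Let $k$ be a field and let $n \ge 3$.
\begin{enumerate}[(a)]
\item The category $\cD_k(n)$ is semi-simple and pre-Tannakian if $n! \ne 0$ in $k$.
\item The category $\cC_k(t)$ is semi-simple and pre-Tannakian if $k$ has characteristic~$0$ and $t \in k \setminus \bN$.
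\item If $n! \ne 0$ in $k$ (for instance, in characteristic~$0$), then a tensor functor $\cC_k(n) \to \cD_k(n)$ identifies $\cD_k(n)$ with the semi-simplification of $\cC_k(n)$.
\end{enumerate}
\end{theorem}

The main point is that nilpotent endomorphisms have trace zero. The trace of $f^p$ is a sum over $p$-fold amalgamations, on which $\bZ/p$ acts, and in characteristic $p$ only the fixed points matter. The diagonal fixed points contribute $\tr(f)^p$. Every other fixed point is a tree with an automorphism of order $p$, and for odd $p$ and $t \in \bF_p$ such a tree has measure zero. Characteristic~$0$ follows by reduction modulo a prime. This one argument covers both (a) and (b).

\subsection{Earlier work} \label{ss:earlier}

The proof of Theorem~\ref{mainthm} in \cite{HNS} uses Nekrasov's method of separated elements \cite{Nek}. It develops a general presentation of $\Theta$, determines which pairs of leaves are separated, lists the minimal marked trees and the minimal linear and quadratic relations, and solves the resulting system. Can and R\"ud \cite{CR} use separated elements to treat other treelike classes. We keep only the first step of this method, the reduction to one-point extensions \cite[Proposition~2.7]{HNS}, and we include its proof. Solving the linear equations before the quadratic ones is also the strategy of Snowden's work on partial orders \cite{Sno}. Our use of branches is analogous to the description of definable subsets of valued fields by balls with holes \cite{Holly}.

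In \cite{HNS}, Theorem~\ref{mainthm2}(a) is proved by extending the measure to a larger class of open subgroups of an oligomorphic group, and then invoking \cite[Theorem~7.18]{HS}, which depends on a theory of higher traces. Part (b) is deduced from (a) using discriminants of algebras and the Chebotarev density theorem. We need none of these tools. The idea of controlling traces through characteristic $p$ is, however, already present in those papers. It is also classical for group rings, where the rotation argument and the reduction modulo $p$ appear in work of Passman and Zalesskii \cite[Chapter~2]{Passman}. Our contribution is to see that the rotation argument applies directly to amalgamations of trees. The passage from traces to semi-simplicity is standard (see \cite{Jannsen} and \cite[\S 7]{HS}), and the functor in (c) is that of \cite[\S 4.6]{HNS}.

Apart from textbook algebra, we take as given only what is needed to state the theorems: Cameron's result that $\fT$ and $\fT_n$ are Fra\"iss\'e classes (\S \ref{ss:trees}), and the construction of the tensor category of a measure (\S \ref{ss:uperm}).

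\subsection{Outline}

Theorem~\ref{mainthm} is proved in \S \ref{s:fraisse} and \S \ref{s:trees}, and Theorem~\ref{mainthm2} in \S \ref{s:tencat} and \S \ref{s:arboreal}. In each pair, the first section is general and the second concerns trees.

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[$k$] a commutative ring, often a field
\item[$\fF$] a Fra\"iss\'e class
\item[$P(X)$] the set of types over $X$ (\S \ref{ss:types})
\item[$\vert T \vert$] the topological space of a tree $T$ (\S \ref{ss:trees})
\item[$\# T$] the number of leaves of $T$
\item[$d(x)$] the valence of a vertex $x$
\end{description}

\section{Measures on Fra\"iss\'e classes} \label{s:fraisse}

\subsection{Overview}

We recall the definition of measure and restate it in terms of adding one point at a time.

\subsection{Measures}

Let $\fF$ be a Fra\"iss\'e class of finite relational structures, with finitely many isomorphism classes of each size. Given embeddings $X \to Y$ and $X \to X'$, an \emph{amalgamation} of $Y$ and $X'$ over $X$ is a structure $W \in \fF$ with jointly surjective embeddings of $Y$ and $X'$ that agree on $X$. The two images may overlap in more than $X$. Amalgamations are always counted up to isomorphism.

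\begin{definition}[\cite{HS}] \label{defn:meas}
A $k$-valued \emph{measure} on $\fF$ is a function $\mu$ from embeddings to $k$ such that:
\begin{enumerate}[(a)]
\item $\mu$ is~$1$ on isomorphisms.
\item $\mu(X \to Z)=\mu(X \to Y) \mu(Y \to Z)$ for every composition $X \to Y \to Z$.
\item $\mu(X \to Y)=\sum_W \mu(X' \to W)$ for all embeddings $X \to Y$ and $X \to X'$, where $W$ runs over the amalgamations of $Y$ and $X'$ over $X$.
\end{enumerate}
We put $\mu(X)=\mu(\emptyset \to X)$. The ring $\Theta(\fF)$ represents the functor that sends $k$ to the set of $k$-valued measures.
\end{definition}

\subsection{Types} \label{ss:types}

A \emph{type} over $X \in \fF$ is a structure $X \cup \{a\}$ in $\fF$ that extends $X$, with $a$ distinguished, up to isomorphism over $X$. We allow $a \in X$, and then call the type \emph{trivial}. Let $P(X)$ be the set of types over $X$. For $X \subset X'$ there is a restriction map $r \colon P(X') \to P(X)$. By definition, the fiber of $r$ over the type $X \cup \{a\}$ is the set of amalgamations of $X \cup \{a\}$ and $X'$ over $X$.

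A \emph{weighting} $w$ is a collection of functions $P(X) \to k$, for $X \in \fF$, that is invariant under isomorphisms. We write $w(a/X)$ for the weight of $X \cup \{a\}$. The weight of a set of types is the sum of the weights of its members. We say that $w$ is
\begin{itemize}
\item \emph{additive} if trivial types have weight~$1$, and $w(r^{-1}(\sigma))=w(\sigma)$ for all $X \subset X'$ and $\sigma \in P(X)$;
\item \emph{commutative} if for every structure $X \sqcup \{a,b\}$ in $\fF$ we have
\begin{equation} \label{eq:comm}
w(a/X) \cdot w(b/X \cup \{a\}) = w(b/X) \cdot w(a/X \cup \{b\}).
\end{equation}
\end{itemize}

\begin{proposition} \label{prop:types}
The formula $w(a/X)=\mu(X \to X \cup \{a\})$ defines a bijection between measures and additive commutative weightings.
\end{proposition}

\begin{proof}
The weighting of a measure is additive by axioms (a) and (c), and commutative by (b). It determines the measure by (b).

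Conversely, let $w$ be additive and commutative. Given an embedding $X \to Y$, add the points of $Y \setminus X$ one at a time, and let $\mu(X \to Y)$ be the product of their weights. By \eqref{eq:comm}, the order is irrelevant. Axioms (a) and (b) are clear. Axiom (c) holds by additivity when $Y \setminus X$ has at most one point. Otherwise, choose $X \subsetneq Y_0 \subsetneq Y$. Giving an amalgamation $W$ of $Y$ and $X'$ over $X$ is the same as giving an amalgamation $W_0$ of $Y_0$ and $X'$ over $X$, and then an amalgamation $W$ of $Y$ and $W_0$ over $Y_0$. By induction on the number of points added,
\begin{displaymath}
\sum_W \mu(X' \to W) = \sum_{W_0} \mu(X' \to W_0) \sum_W \mu(W_0 \to W) = \mu(X \to Y_0) \mu(Y_0 \to Y),
\end{displaymath}
and this is $\mu(X \to Y)$.
\end{proof}

\section{Measures on trees} \label{s:trees}

\subsection{Overview}

We describe the types over a tree in \S \ref{ss:trees}, prove Theorem~\ref{mainthm} in \S \ref{ss:theta}, and record what we need about $\mu_t$ in \S \ref{ss:mu}.

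\subsection{Trees} \label{ss:trees}

Our trees are finite, possibly empty, and have no vertices of valence two. Vertices of valence at most one are \emph{leaves}, and the others are \emph{nodes}. We use the same letter for a tree and for its set of leaves, and write $\vert T \vert$ for the underlying space. For a set of leaves $S \subset T$, let $\vert S \vert \subset \vert T \vert$ be the union of the paths between members of $S$. Ignoring vertices of valence two makes this a tree with leaf set $S$. An \emph{embedding} of trees is an isomorphism onto a tree of this form; it is determined by its effect on leaves. Cameron \cite[\S 3]{Cameron} showed that trees can be encoded by a quaternary relation on their leaves, and that they form a Fra\"iss\'e class $\fT$. The same is true of $\fT_n$ for $n \ge 3$.

Suppose $\# T \ge 2$. The \emph{cells} of $T$ are its vertices and its open edges. A \emph{branch} at a vertex $x$ is a component of $\vert T \vert \setminus \{x\}$; it is a union of cells. A point $z \in \vert T \vert$ defines a type over $T$. If $z$ is a leaf, this is the trivial type with $a=z$. Otherwise, we join a new leaf $a$ to $z$ by a new edge.

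For $S \subset T$ with $\# S \ge 2$, let $\rho \colon \vert T \vert \to \vert S \vert$ be the retraction that sends $z$ to the first point at which a path from $z$ meets $\vert S \vert$.

\begin{lemma} \label{lem:cells}
With notation as above:
\begin{enumerate}[(a)]
\item The types over $T$ correspond bijectively to the cells of $T$.
\item The restriction map $P(T) \to P(S)$ is induced by $\rho$.
\item A leaf (resp.\ node) $x$ of $S$ is a leaf (resp.\ node) of $T$. If $B$ is a branch of $S$ at $x$, then $\rho^{-1}(B)$ is a branch of $T$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a \notin T$, then $\vert T \cup \{a\} \vert$ consists of $\vert T \vert$ and one edge, attached at a point that is not a leaf. Two such trees are isomorphic over $T$ exactly when the points of attachment lie in the same cell.

(b) Let $a$ have the type defined by $z$. If $z$ is one of the leaves in $S$, then $a=z=\rho(z)$. Otherwise, $\vert S \cup \{a\} \vert$ consists of $\vert S \vert$ and an arc from $\rho(z)$ to $a$.

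(c) The first claim is clear. Fix $z_0 \in B$. The path from $z \in \vert T \vert$ to $z_0$ enters $\vert S \vert$ at $\rho(z)$ and then stays in $\vert S \vert$. It therefore avoids $x$ if and only if $\rho(z) \in B$.
\end{proof}

\subsection{The ring $\Theta(\fT)$} \label{ss:theta}

Given $s,c \in k$, put $c_x=c$ if $x$ is a node and $c_x=s-1$ if $x$ is a leaf. Define a weighting $w_{s,c}$ as follows. Over a tree with at least two leaves, a vertex $x$ and an edge $xy$ have weights
\begin{equation} \label{eq:weights}
w(x)=s-d(x) c_x, \qquad w(xy)=c_x+c_y-s.
\end{equation}
In particular, leaves have weight~$1$. The unique type over the empty tree has weight $s$. Over the one-point tree, the trivial type has weight~$1$ and the other type has weight $s-1$.

\begin{theorem} \label{thm:Theta}
The $k$-valued measures on $\fT$ correspond bijectively, via $w_{s,c}$, to the pairs $(s,c) \in k^2$ with $(c-1)(s-1-c)=0$.
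\end{theorem}

We prove this in three lemmas.

\begin{lemma} \label{lem:euler}
Let $\# T \ge 2$. A function $w$ on the cells of $T$ is given by \eqref{eq:weights} if and only if $\vert T \vert$ has weight $s$ and every branch at every vertex $x$ has weight $c_x$.
\end{lemma}

\begin{proof}
Suppose that $\vert T \vert$ and the branches have the stated weights. The complement of a vertex $x$ is a disjoint union of $d(x)$ branches, which gives the formula for $w(x)$. An edge $xy$ is the intersection of a branch at $x$ and a branch at $y$ whose union is $\vert T \vert$, which gives the formula for $w(xy)$.

Conversely, sum \eqref{eq:weights} over a branch $B$ at $x$. The terms $\pm s$ cancel, since $B$ has as many vertices as edges. For a vertex $y$ in $B$, the terms involving $c_y$ cancel, since all $d(y)$ edges at $y$ lie in $B$. What remains is $c_x$, from the one edge of $B$ at $x$. Finally, $w(\vert T \vert)=w(x)+d(x)c_x=s$.
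\end{proof}

\begin{lemma} \label{lem:additive}
The map $(s,c) \mapsto w_{s,c}$ is a bijection from $k^2$ to the set of additive weightings.
\end{lemma}

\begin{proof}
We first check that $w_{s,c}$ is additive for $S \subset T$. Every $P(T)$ has total weight $s$, and the fiber over a trivial type is a single trivial type. This settles the case $\# S \le 1$. Suppose $\# S \ge 2$, and consider the function $\sigma \mapsto w_{s,c}(\rho^{-1}(\sigma))$ on the cells of $S$. By Lemmas~\ref{lem:cells}(c) and~\ref{lem:euler}, it gives weight $s$ to $\vert S \vert$ and weight $c_x$ to each branch at $x$. By Lemma~\ref{lem:euler} again, it equals $w_{s,c}$.

Now let $w$ be any additive weighting. Let $s$ be the weight of the type over the empty tree. Let $c$ be the weight of a branch at the node of the three-leaf tree; by symmetry, it does not matter which branch. These are the only possible values of $s$ and $c$, and we claim that $w=w_{s,c}$.

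By additivity, every $P(T)$ has total weight $s$. This proves the claim for $\# T \le 1$, and shows that the branch at a leaf has weight $s-1$. Let $B$ be a branch at a node $x$ of $T$. Choose leaves in three different branches at $x$, one of them $B$. They span a three-leaf tree with node $x$, and $B$ is the inverse image of one of its branches at $x$, by Lemma~\ref{lem:cells}(c). Thus $w(B)=c$, and Lemma~\ref{lem:euler} proves the claim.
\end{proof}

\begin{lemma} \label{lem:comm}
The weighting $w=w_{s,c}$ is commutative if and only if $(c-1)(s-1-c)=0$.
\end{lemma}

\begin{proof}
Consider \eqref{eq:comm} for a tree $T=S \sqcup \{a,b\}$. If $\# S \le 1$, or if $\rho(a)=\rho(b)$, then $a$ and $b$ are either the only leaves of $T$ or have a common neighbor. Exchanging them is then an automorphism, and \eqref{eq:comm} holds. In all other cases, $T$ is obtained from $\vert S \vert$ by attaching edges at two distinct points $\rho(a)$ and $\rho(b)$.

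Attaching a leaf at one cell leaves every other cell intact, with the same weight. So if $\rho(a)$ and $\rho(b)$ lie in different cells, both sides of \eqref{eq:comm} equal $w(a/S) w(b/S)$.

Otherwise they lie on one edge $xy$, say in the order $x$, $\rho(a)$, $\rho(b)$, $y$. The difference of the two sides of \eqref{eq:comm} is
\begin{displaymath}
(c_x+c_y-s) \big( (c+c_y-s)-(c_x+c-s) \big) = (c_x+c_y-s)(c_y-c_x).
\end{displaymath}
This is zero if $x$ and $y$ are both leaves or both nodes. If there is one of each, as happens when $\# S=3$, it is $\pm (c-1)(s-1-c)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Theta} and~\ref{mainthm}]
Theorem~\ref{thm:Theta} follows from Proposition~\ref{prop:types} and Lemmas~\ref{lem:additive} and~\ref{lem:comm}. The bijection is natural in $k$, so
\begin{displaymath}
\Theta(\fT) \cong \bZ[s,c]/\big((c-1)(s-1-c)\big).
\end{displaymath}
Now make the invertible change of variables $u=c-1$, $v=s-1-c$.
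\end{proof}

\begin{remark}
This is the same isomorphism as in \cite[Theorem~3.5]{HNS}. In the notation used there, the generators are the following weights (with $m \ge 4$):
\begin{displaymath}
\begin{array}{lll}
x_1 & \text{first leaf} & s=u+v+2 \\
x_2 & \text{second leaf} & s-1=u+v+1 \\
x_3 & \text{edge joining two leaves} & s-2=u+v \\
x_m & \text{node of valence $m-1$} & s-(m-1)c=v+1-(m-2)(u+1) \\
y & \text{edge joining a leaf and a node} & c-1=u \\
z & \text{edge joining two nodes} & 2c-s=u-v.
\end{array}
\end{displaymath}
\end{remark}

\subsection{The measures $\mu_t$} \label{ss:mu}

Suppose $t-1$ is a unit of $k$. Let $\mu_t$ be the measure with $c=1/(t-1)$ and $s=tc$, that is, with $v=0$ and $u=-(t-2)/(t-1)$. The first leaf has weight $tc$ and the second has weight $c$. Every edge has weight $-(t-2)c$, and a node of valence $d$ has weight $(t-d)c$. Adding leaves one at a time, we find for non-empty $T$ that
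\begin{equation} \label{eq:mu}
\mu_t(T)=\frac{t}{(t-1)^{\# T}} \prod_{\text{nodes $x$}} \Big( -\prod_{j=2}^{d(x)-1} (t-j) \Big).
\end{equation}

Now take $t=n \ge 3$, an integer. We have
\begin{equation} \label{eq:vanish}
\mu_n(X \to Y)=0 \quad \text{if $X \in \fT_n$ and $Y \notin \fT_n$.}
\end{equation}
Indeed, when we build $Y$ from $X$, the first step that leaves $\fT_n$ attaches a leaf at a node of valence $n$, and this has weight zero. Amalgamations outside $\fT_n$ therefore contribute nothing to Definition~\ref{defn:meas}(c), and $\mu_n$ restricts to a measure on $\fT_n$.

\section{Tensor categories associated to Fra\"iss\'e classes} \label{s:tencat}

\subsection{Overview}

After recalling the category attached to a measure, we write down a formula for the trace of a product and draw two consequences from it.

\subsection{The construction} \label{ss:uperm}

Fix a $k$-valued measure $\mu$ on $\fF$. Harman and Snowden \cite[\S 8]{HS} construct a rigid $k$-linear symmetric monoidal category $\uPerm_k(\fF;\mu)$. In the language of amalgamations (see \cite[\S\S 4.3--4.4]{HNS}) it is described as follows.

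An object is a finite family $\bX=(X_i)$ of structures, thought of as a direct sum. An \emph{amalgamation} of objects $\bX_0, \ldots, \bX_m$ is a choice of one member from each family, together with jointly surjective embeddings of these members into some $Z \in \fF$. Let $\Amalg(\bX_0, \ldots, \bX_m)$ be the finite set of their isomorphism classes. For $Z$ in this set, let $Z_{ij} \in \Amalg(\bX_i,\bX_j)$ be the union of the $i$th and $j$th images.

A morphism $\bX \to \bY$ is a function $\Amalg(\bX,\bY) \to k$. The composition of $f \colon \bX_0 \to \bX_1$ and $g \colon \bX_1 \to \bX_2$ is
\begin{equation} \label{eq:comp}
(gf)(V)=\sum_{Z_{02}=V} \mu(V \to Z) f(Z_{01}) g(Z_{12}),
\end{equation}
where $Z$ runs over $\Amalg(\bX_0,\bX_1,\bX_2)$. The unit object is the empty structure, and $\bX \otimes \bY$ is the family $\Amalg(\bX,\bY)$. For $f \colon \bX_0 \to \bX_2$ and $g \colon \bX_1 \to \bX_3$, we have $(f \otimes g)(Z)=f(Z_{02}) g(Z_{13})$ for $Z \in \Amalg(\bX_0,\ldots,\bX_3)$. The identity maps and the unit, associativity, and symmetry constraints are the indicator functions of the evident identifications of families. The categorical trace of $f \in \End(\bX)$ is
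\begin{equation} \label{eq:trace}
\tr(f)=\sum_i \mu(X_i) f(\Delta_i),
\end{equation}
where $\Delta_i$ is the amalgamation of $X_i$ with itself given by two identity maps.

Now let $k$ be a field. A morphism $f$ is \emph{negligible} if $\tr(gf)=0$ for all $g$ in the opposite direction. The \emph{semi-simplification} is the quotient by the negligible morphisms. A rigid $k$-linear symmetric monoidal category is \emph{pre-Tannakian} if it is abelian, its objects have finite length, its Hom spaces are finite dimensional, and its unit has endomorphism ring $k$.

\subsection{Traces}

The following is a form of Fubini's theorem.

\begin{proposition} \label{prop:trace}
For morphisms $f_j \colon \bX_{j-1} \to \bX_j$, with $1 \le j \le m$ and $\bX_m=\bX_0$, we have
\begin{displaymath}
\tr(f_m \cdots f_1)=\sum_{Z \in \Amalg(\bX_0, \ldots, \bX_{m-1})} \mu(Z) f_1(Z_{01}) f_2(Z_{12}) \cdots f_m(Z_{m-1,0}).
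\end{displaymath}
\end{proposition}

\begin{proof}
For $m=1$ this is \eqref{eq:trace}. For $m \ge 2$, apply the case $m-1$ to $f_1, \ldots, f_{m-2}, f_mf_{m-1}$, and expand the last factor using \eqref{eq:comp}. The result is a sum over pairs $(W,U)$, where $W \in \Amalg(\bX_0, \ldots, \bX_{m-2})$ and $U \in \Amalg(\bX_{m-2},\bX_{m-1},\bX_0)$ restrict to the same $V \in \Amalg(\bX_{m-2},\bX_0)$. The coefficient of the pair is $\mu(W) \mu(V \to U)$. By Definition~\ref{defn:meas}, this equals $\sum_Z \mu(Z)$, where $Z$ runs over the amalgamations of $U$ and $W$ over $V$. These are exactly the elements of $\Amalg(\bX_0, \ldots, \bX_{m-1})$ that restrict to $W$ and $U$.
\end{proof}

\begin{corollary} \label{cor:negl}
A morphism $f$ is negligible if and only if $\mu(Z) f(Z)=0$ for all $Z$.
\end{corollary}

\begin{proof}
Take $m=2$, and let the second morphism run over the indicator functions.
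\end{proof}

\begin{corollary} \label{cor:frob}
Let $k$ be a field of characteristic $p$. Suppose that $\mu(Z) \in \bF_p$ for all $Z \in \fF$, and that $\mu(Z)=0$ whenever $Z$ has an automorphism of order $p$. Then $\tr(f^p)=\tr(f)^p$ for every endomorphism $f$. In particular, nilpotent endomorphisms have trace zero.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:trace} writes $\tr(f^p)$ as a sum over the amalgamations $(Z,e_0,\ldots,e_{p-1})$ of $p$ copies of $\bX$. The group $\bZ/p$ acts on these by rotating the embeddings $e_j$, and the summand is invariant. Thus only the fixed points contribute.

At a fixed point, the $e_j$ have a common source $X_i$, and there is an automorphism $\gamma$ of $Z$ with $\gamma e_j=e_{j+1}$ for all $j \in \bZ/p$. Since the $e_j$ are jointly surjective, $\gamma^p=1$. If $\gamma \ne 1$, then $\mu(Z)=0$. If $\gamma=1$, then the $e_j$ are all the same isomorphism $X_i \to Z$, and there is one such amalgamation for each $i$. Hence
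\begin{displaymath}
\tr(f^p)=\sum_i \mu(X_i) f(\Delta_i)^p = \Big( \sum_i \mu(X_i) f(\Delta_i) \Big)^p=\tr(f)^p.
\end{displaymath}
If $f$ is nilpotent, then $\tr(f)^{p^r}=\tr(f^{p^r})=0$ for large $r$.
\end{proof}

\subsection{Semi-simplicity}

We include the proof of the following standard criterion.

\begin{proposition} \label{prop:ss}
Let $k$ be a field. Suppose that $\mu(Z) \ne 0$ for all $Z \in \fF$, and that nilpotent endomorphisms in $\uPerm_k(\fF;\mu)$ have trace zero. Then its Karoubi envelope is semi-simple and pre-Tannakian.
\end{proposition}

\begin{proof}
If $f$ is in the radical of the finite dimensional algebra $\End(\bX)$, then every $gf$ is nilpotent. So $f$ is negligible, and $f=0$ by Corollary~\ref{cor:negl}. Thus $\End(\bX)$ is semi-simple, and so is $e \End(\bX) e$ for every idempotent $e$. It follows that each object of the Karoubi envelope is a finite direct sum of objects whose endomorphism rings are division algebras.

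Let $f \colon L \to L'$ be a non-zero map between two such objects. Since $\End(L \oplus L')$ is semi-simple, $fgf=f$ for some $g \colon L' \to L$. Then $gf$ and $fg$ are non-zero idempotents, hence identities, and $f$ is an isomorphism. The envelope is therefore semi-simple abelian, with objects of finite length. The remaining conditions are inherited from $\uPerm_k(\fF;\mu)$.
\end{proof}

\section{Tensor categories associated to trees} \label{s:arboreal}

\subsection{Overview}

Let $k$ be a field. The categories $\cC_k(t)$ and $\cD_k(n)$ are the Karoubi envelopes of $\uPerm_k(\fT;\mu_t)$ and $\uPerm_k(\fT_n;\mu_n)$. To treat them together, we let $\fF$ be either $\fT$ or $\fT_n$, and in the second case we put $t=n$. We always assume $t \ne 1$ in $k$.

\subsection{Nilpotent endomorphisms}

The following is the key step.

\begin{proposition} \label{prop:nil}
Suppose that $k$ has characteristic~$0$, or that $k$ has odd characteristic $p$ and $t \in \bF_p$. Then nilpotent endomorphisms in $\uPerm_k(\fF;\mu_t)$ have trace zero.
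\end{proposition}

We need two lemmas. The second is well known; its last step is Schur's variant of Euclid's argument.

\begin{lemma} \label{lem:aut}
A tree with an automorphism $\gamma$ of odd prime order $p$ has a node of valence at least $p$.
\end{lemma}

\begin{proof}
The center of the tree is a vertex or an edge, and $\gamma$ preserves it. As $p$ is odd, $\gamma$ fixes a vertex. Since the tree is connected and $\gamma \ne 1$, some fixed vertex has a neighbor that is not fixed. The orbit of that neighbor consists of $p$ neighbors.
\end{proof}

\begin{lemma} \label{lem:residue}
A finitely generated subring $R$ of a field of characteristic~$0$ admits a homomorphism to $\bF_p$ for some prime $p$.
\end{lemma}

\begin{proof}
By the Nullstellensatz, $R \otimes \bQ$ maps onto a number field $\bQ(\theta)$, where we may take $\theta$ to be a non-zero algebraic integer. Let $h$ be its minimal polynomial, so that $h(0) \ne 0$. The image of $R$ lies in $\bZ[1/N][x]/(h)$ for some $N \ge 1$. For an integer $m$, the quotient $h(mNh(0))/h(0)$ is an integer congruent to $1$ modulo $N$. For large $m$ it has a prime factor $p$. Then $p \nmid N$ and $h$ has a root modulo $p$, so $\bZ[1/N][x]/(h)$ maps to $\bF_p$.
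\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
First suppose $k$ has characteristic $p$. If $Z$ has an automorphism of order $p$, then by Lemma~\ref{lem:aut} and \eqref{eq:mu}, the numerator of $\mu_t(Z)$ contains the factors
\begin{displaymath}
t (t-2)(t-3) \cdots (t-(p-1)).
\end{displaymath}
This product is zero because $t \in \bF_p \setminus \{1\}$. Thus Corollary~\ref{cor:frob} applies.

Now suppose $k$ has characteristic~$0$, and that $f$ is nilpotent with $\tr(f) \ne 0$. Let $R \subset k$ be the subring generated by the finitely many values of $f$ together with $t$, $(t-1)^{-1}$, $1/2$, and $\tr(f)^{-1}$. Choose $R \to \bF_p$ by Lemma~\ref{lem:residue}. Then $p$ is odd and the image of $t$ is not~$1$. The formulas \eqref{eq:comp} and \eqref{eq:trace} commute with ring homomorphisms, so $f$ reduces to a nilpotent endomorphism over $\bF_p$ with non-zero trace. This contradicts the first case.
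\end{proof}

\subsection{Proof of Theorem~\ref{mainthm2}}

(a) Since $n! \ne 0$, the characteristic of $k$ is zero or a prime $p>n \ge 3$, so Proposition~\ref{prop:nil} applies. For $T \in \fT_n$, every factor in \eqref{eq:mu} is, up to sign, one of $1, \ldots, n$ or an inverse of one of these. Thus $\mu_n(T) \ne 0$, and Proposition~\ref{prop:ss} gives the result.

(b) As $t \notin \bN$, no factor in \eqref{eq:mu} vanishes. Apply Propositions~\ref{prop:nil} and~\ref{prop:ss}.

(c) Define
\begin{displaymath}
\Phi \colon \uPerm_k(\fT;\mu_n) \to \uPerm_k(\fT_n;\mu_n)
\end{displaymath}
on objects by discarding the members of a family that are not in $\fT_n$, and on morphisms by restricting functions. This makes sense because $\fT_n$ is hereditary: the amalgamations of the $\Phi(\bX_j)$ in $\fT_n$ are exactly the amalgamations of the $\bX_j$ that lie in $\fT_n$. For the same reason, $\Phi$ preserves identities, tensor products of objects and of morphisms, and the constraints, none of which involve the measure. It preserves composition because, when $V \in \fT_n$, the terms of \eqref{eq:comp} with $Z \notin \fT_n$ vanish by \eqref{eq:vanish}. So $\Phi$ is a tensor functor, and it is visibly full and surjective on objects.

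We have $\mu_n(Z) \ne 0$ for $Z \in \fT_n$, as in (a), and $\mu_n(Z)=0$ otherwise, by \eqref{eq:vanish}. By Corollary~\ref{cor:negl}, $\Phi$ kills exactly the negligible morphisms. A map between direct summands is negligible if and only if its extension by zero is, so the induced full tensor functor $\cC_k(n) \to \cD_k(n)$ also kills exactly the negligible morphisms. It is essentially surjective because idempotents lift along surjections of finite dimensional algebras. It therefore identifies the semi-simplification of $\cC_k(n)$ with $\cD_k(n)$, which is semi-simple by (a). \qed

\begin{thebibliography}{HNS}

\bibitem[Cam]{Cameron} Peter J. Cameron. Some treelike objects. \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{38} (1987), 155--183.

\bibitem[CR]{CR} Thanh Can, Thomas R\"ud. Measures on Cameron's treelike classes and applications to tensor categories. arXiv:2603.03690.

\bibitem[HNS]{HNS} Nate Harman, Ilia Nekrasov, Andrew Snowden. Arboreal tensor categories. arXiv:2308.06660.

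\bibitem[HS]{HS} Nate Harman, Andrew Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526. (Numbering as quoted in \cite{HNS}.)

\bibitem[Hol]{Holly} Jan E. Holly. Canonical forms for definable subsets of algebraically closed and real closed valued fields. \emph{J. Symbolic Logic} \textbf{60} (1995), 843--860.

\bibitem[Jan]{Jannsen} Uwe Jannsen. Motives, numerical equivalence, and semi-simplicity. \emph{Invent. Math.} \textbf{107} (1992), 447--452.

\bibitem[Nek]{Nek} Ilia Nekrasov. \emph{Tensorial measures in $\omega$-categorical structures.} Ph.D. thesis, University of Michigan.

\bibitem[Pas]{Passman} Donald S. Passman. \emph{The algebraic structure of group rings.} Wiley-Interscience, New York, 1977.

\bibitem[Sno]{Sno} Andrew Snowden. Measures on partial orders. arXiv:2609.02021.

\end{thebibliography}

\end{document}
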